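\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Sph{{\mathbb S}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\cX{{\mathcal X}}
\def\cN{{\mathcal N}}
\def\PS{\PP_{{\bf\Sigma},S}}
\def\Tor{{\rm Tor}}
\def\Hom{{\rm Hom}}
\def\fib{{\rm fib}}
\def\cofib{{\rm cofib}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{On the higher $K$-theory of smooth toric DM stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $K$-theory spectrum of every smooth toric
Deligne-Mumford stack over an arbitrary quasi-compact quasi-separated
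base. Over a regular base we also find, for each prime $p\neq 3$, the
exact range of dimensions in which the $p$-local $K$-groups are given by
the derived form of the Borisov-Horja presentation.
\end{abstract}

\maketitle

\section{Introduction}
This paper extends the Borisov-Horja presentation of the Grothendieck
ring of a smooth toric Deligne-Mumford stack to all $K$-groups. The fan
need not be complete and the base need not be regular.

Let ${\bf\Sigma}=(\Sigma,\{v_i\})$ be a stacky fan in a lattice $N$ of
rank $d$, with dual lattice $M$. Let $A$ be the quotient of
$\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$ by the products
$\prod_{i\in\tau}(1-x_i)$, for the index sets $\tau$ that do not come
from a cone. An element $m\in M$ acts on $A$ as
$\prod_ix_i^{\langle m,v_i\rangle}$. Put
$$B_j=\Tor_j^{\ZZ[M]}(A,\ZZ).$$
The main theorem of \cite{BH} identifies $B=B_0$ with $K_0$ of the stack
$\PP_{\bf\Sigma}$ over $\CC$. We attach to $\bf\Sigma$ a finite
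$E_\infty$-ring spectrum $\bB$ with $\pi_0\bB=B$ and
$H_j(\bB;\ZZ)=B_j$, and a finite spectrum $\bB_m$ for each primitive
$m\in M$. Write $NK(S)$ for the complement of $K(S)$ in
$K(S\times{\mathbb A}^1)$. It vanishes if $S$ is regular Noetherian.

\smallskip\noindent
{\bf Theorem \ref{main}.}
For every quasi-compact quasi-separated scheme $S$,
$$K(\PS)\simeq (K(S)\otimes\bB)\ \oplus
\bigoplus_{m\in M\ {\rm primitive}}NK(S)\otimes\bB_m,$$
and the inclusion of the first summand is a map of $E_\infty$-rings.
\smallskip

If $NK(S)=0$, the Atiyah-Hirzebruch spectral sequence of $\bB$ reads
\begin{equation}\label{ss}
E^2_{s,t}=\Tor_s^{\ZZ[M]}(A\otimes K_t(S),\ZZ)\ \Rightarrow\
K_{s+t}(\PS).
\end{equation}
It has the $E^2$ term and the abutment of the spectral sequences of
Merkurjev \cite{Me} and Joshua-Krishna \cite{JK}. One would like it to
degenerate, and to give the closed formula
\begin{equation}\label{formula}
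K_i(\PS)\cong\bigoplus_{j=0}^dK_{i-j}(S;B_j),
\end{equation}
whose right side is $K$-theory with coefficients. This is false in
general. Our second result says when it is true. Put $\delta(2)=4$, and
$\delta(p)=2p+4$ for odd primes $p$.

\smallskip\noindent
{\bf Theorem \ref{sharp}.}
If $d<\delta(p)$, and $d\leq7$ in the case $p=3$, then after localizing
at $p$ the sequence \eqref{ss} degenerates and \eqref{formula} holds.
In every dimension $d\geq\delta(p)$ both statements fail at $p$ for some
smooth quasi-projective toric variety, over suitable fields.
\smallskip

In particular, \eqref{ss} degenerates integrally for all stacks of
dimension $d$ exactly when $d\leq3$. The only cases we leave undecided
are $d=8,9$ at $p=3$.

Section \ref{sec2} fixes notation for reduced stacks, and Section
\ref{sec3} constructs the spectra $\bB$ and $\bB_m$. Section \ref{sec4}
proves Theorem \ref{main} by applying the Farrell-Jones theorem to the
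action of $M$ on equivariant sheaves. Section \ref{sec5} proves
degeneration. Its idea is to use the instability of Steenrod operations
both on the support of the fan and on its complement. Section
\ref{sec6} contains the counterexamples, and Section \ref{sec7} treats
nonreduced and Artin stacks.

Several parts of this picture were known. Vezzosi and Vistoli \cite{VV}
computed the equivariant $K$-groups of smooth toric varieties, and the
ordinary ones in the complete case. Baggio \cite{Ba} characterized the
varieties for which \eqref{ss} has only the column $s=0$. Joshua and
Krishna \cite{JK} computed the $K$-groups of toric stacks over a field
when the equivariant $K_0$ is projective over the representation ring.
Haesemeyer and Weibel \cite{HW2} recently showed that the $G$-theory of
a toric variety over a field $k$ is the smash product of $K(k)$ with a
spectrum that depends only on the fan (compare \cite{CHWW}), and that
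this spectrum is a wedge of spheres in the smooth complete case. So for
varieties over a field Theorem \ref{main} is essentially theirs. The
$NK$ terms were found by Davis \cite{Da} for tori and in \cite{HW1} for
affine spaces, and the use of the Farrell-Jones theorem comes from
\cite{Da}. To our knowledge, the $NK$ terms for general fans and both
halves of Theorem \ref{sharp} are new.

\section{Review of reduced smooth toric DM stacks}\label{sec2}
We recall the construction of \cite{BCS} in a form that works over any
base.

Let $\Sigma$ be a simplicial fan in $N_\RR$, with a nonzero lattice
point $v_i$ chosen on each ray. If these points do not span $N_\RR$, we
append further lattice points, which are assigned to no cone. Let
$v_1,\ldots,v_n$ be the resulting list. We regard $M$ as a subgroup of
$\ZZ^n$ via $m_i=\langle m,v_i\rangle$. A cone is identified with its
index set $\sigma\subseteq\{1,\ldots,n\}$, so $\Sigma$ is a poset with
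least element $\emptyset$. The simplicial complex with these faces is
denoted by $\Delta$. The support $|\Sigma|$ is the cone over $\Delta$.

For a ring $R$ put
$R_\sigma=R[z_1,\ldots,z_n][z_i^{-1},\,i\notin\sigma]$, graded by
$\deg z_i=e_i\in\ZZ^n$. Let $Z\subseteq{\mathbb A}^n$ be the union of
the open sets $U_\sigma={\rm Spec}\,\ZZ_\sigma$, $\sigma\in\Sigma$.
For a subgroup $H\subseteq M$, let $G_H$ be the diagonalizable group
with character group $\ZZ^n/H$. Fix a quasi-compact quasi-separated
scheme $S$ and put
$$\cX_H=[Z/G_H]\times S,\qquad \PS=\cX_M.$$
Over ${\rm Spec}\,R\subseteq S$, quasi-coherent sheaves on the chart
$[U_\sigma/G_H]$ are $\ZZ^n/H$-graded $R_\sigma$-modules.

We write $K$ for nonconnective $K$-theory of perfect complexes. On these
stacks it satisfies localization and Zariski descent \cite{HK}. Since
$U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$, the spectrum $K(\cX_H)$ is the
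limit over $\Sigma^{op}$ of the $K$-theories of the charts. This limit
is finite, so it commutes with sums, smash products and homotopy orbits.

Limits and colimits are taken in the homotopical sense. We write $\Sph$
for the sphere spectrum, $\otimes$ for the smash product and $E[k]$ for
the $k$-fold suspension. For a space $Y$, the suspension spectrum of
$Y_+$ is $\Sph[Y]$, and its dual is $\Sph^Y$.

\section{The spectra of a reduced stacky fan}\label{sec3}
Here we define the spectra $\bB$ and $\bB_m$ and describe them in terms
of the fan.

\begin{definition}
Let $m\in M$ be zero or primitive, and put
$\sigma_m=\{i\in\sigma:m_i=0\}$. Define a functor on $\Sigma^{op}$ by
$$\bA_m(\sigma)=\begin{cases}
\Sph[\ZZ^{\sigma_m}]&\text{if $m_i\geq0$ for all $i\in\sigma$,}\\
0&\text{otherwise,}\end{cases}$$
with maps induced by coordinate projections. The group $\ZZ^n/\ZZ m$
acts on it by translations. Put
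$$\bA_m=\lim_\sigma\bA_m(\sigma),\qquad \bB_m=(\bA_m)_{h(M/\ZZ m)}.$$
For $m=0$ we obtain $E_\infty$-rings $\bA$ and
$\bB=\bA\otimes_{\Sph[M]}\Sph$.
\end{definition}

The homotopy orbit space of $\ZZ^{\sigma_m}$ is a finite union of tori.
Hence each $\bB_m$ is a finite spectrum.

Let $I$ be the fiber of $\Sph[\ZZ]\to\Sph$. For $\tau\in\Sigma$, let
$\Delta_{\tau,m}$ be the full subcomplex of the link of $\tau$ on the
vertices with $m_i<0$.

\begin{proposition}\label{sum}
There is an equivalence of spectra
$$\bA_m\simeq\bigoplus_{\tau\in\Sigma,\ \tau=\tau_m}
I^{\otimes\tau}\otimes\fib(\Sph\to\Sph^{\Delta_{\tau,m}}).$$
In particular, $\bA$ is a wedge of copies of $\Sph$ with $\pi_0\bA=A$,
and $\bB$ is connective with homology ring $B_*$. If $\Sigma$ is
complete, then $\bB_m=0$ for $m\neq0$.
\end{proposition}

\begin{proof}
The splitting $\Sph[\ZZ]=\Sph\oplus I$ gives
$\Sph[\ZZ^\sigma]=\bigoplus_{\tau\subseteq\sigma}I^{\otimes\tau}$,
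compatibly with projections. Consider the poset of all
$\sigma\supseteq\tau$, and the subposet of those $\sigma$ that contain
an $i$ with $m_i<0$. The $\tau$-summand of $\bA_m(-)$ is the fiber of
the map between the constant functors $I^{\otimes\tau}$ on these two
posets, extended by zero. Both posets are upward closed, so the limits
of these functors are cochains on the nerves. The first nerve is
contractible. The second retracts onto $\Delta_{\tau,m}$ by
$\sigma\mapsto\tau\cup\{i\in\sigma:m_i<0\}$. This proves the formula.

For $m=0$, the ring map $\Sph[\ZZ^n]\to\bA$ is the projection onto the
summands with $\tau\in\Sigma$. Thus $\pi_0\bA=A$ and
$H_*(\bB;\ZZ)=H_*(M;A)=B_*$. If $\Sigma$ is complete and $m\neq0$
vanishes on $\tau$, then $\Delta_{\tau,m}$ is a deformation retract of
the open hemisphere $m<0$ in $N_\RR/{\rm span}(\tau)$. So it is
contractible.
\end{proof}

Let $T=M_\RR/M$, and let $T_\sigma\subseteq T$ be the subgroup where
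$\langle\theta,v_i\rangle\in\ZZ$ for all $i\in\sigma$. Put
$$L=\bigcup_{\emptyset\neq\sigma\in\Sigma}T_\sigma\times\Delta_\sigma
\subseteq T\times\Delta,$$
where $\Delta_\sigma$ is the closed simplex on $\sigma$. This is a
compact polyhedron of dimension at most $d-1$. Up to a sign, it is the
boundary at infinity of the skeleton of \cite{FLTZ}.

\begin{proposition}\label{dual}
There is an equivalence $\bB\simeq\fib(\Sph^T\to\Sph^L)[d]$. The
resulting map $\bB\to\Sph^T[d]\simeq\Sph[T]$ is the ring map induced by
$\bA\to\bA(\emptyset)=\Sph$.
\end{proposition}

\begin{proof}
Let $D_\sigma=\bigcup_{i\in\sigma}T_{\{i\}}$. On the preimage of
$T\setminus D_\sigma$ in $M_\RR$, the map
$\theta\mapsto(\lfloor\langle\theta,v_i\rangle\rfloor)_{i\in\sigma}$ to
$\ZZ^\sigma$ is $M$-equivariant and has nonempty convex fibers. Hence
$T\setminus D_\sigma\simeq(\ZZ^\sigma)_{hM}$, naturally in $\sigma$.
Atiyah duality on the framed manifold $T$ gives
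$$\bA(\sigma)_{hM}\simeq\fib(\Sph^T\to\Sph^{D_\sigma})[d].$$
Let $L_\sigma$ be the part of $L$ over $\Delta_\sigma$. The projection
$L_\sigma\to D_\sigma$ is a map of compact polyhedra whose fibers are
simplices, so it is a homotopy equivalence. Since $L$ is the colimit of
the $L_\sigma$, it remains to take the limit over $\sigma$.
\end{proof}

\section{$K$-theory of reduced toric DM stacks over a base}\label{sec4}
We first compute the $K$-theory of $\cX_0$ and of certain line bundles
over it, and then pass from $\cX_0$ to $\cX_M$.

The following consequence of additivity and continuity will be used
twice. An exact functor that respects $\ZZ$-indexed semiorthogonal
decompositions, and is an equivalence on each piece, is an equivalence
on $K$-theory. For a $\ZZ^n$-graded ring $C$, let $K^{gr}(C)$ be the
$K$-theory of graded perfect complexes, and let $C\langle a\rangle$ be
the free module on a generator of degree $a$. The next lemma and
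proposition are well known over a field, see \cite{VV,AHW}.

\begin{lemma}\label{graded}
Let $\lambda:\ZZ^n\to\ZZ$ be linear, with $C_a=0$ whenever
$\lambda(a)<0$. Put $C^0=\bigoplus_{\lambda(a)=0}C_a$. Then
$K^{gr}(C^0)\to K^{gr}(C)$ is an equivalence.
\end{lemma}

\begin{proof}
We have $\Hom(C\langle a\rangle,C\langle b\rangle)=C_{a-b}$. So grouping
the generators by $\lambda(a)$ gives semiorthogonal decompositions with
the same pieces for $C$ and $C^0$.
\end{proof}

Each $a\in\ZZ^n$ gives a line bundle on $\cX_0$. If $a_i=0$ for
$i\in\sigma$, the monomial $z^a$ trivializes it on the chart of
$\sigma$. We get symmetric monoidal functors from $\ZZ^\sigma$ to the
line bundles on the charts, compatible with restriction. They induce a
map of $E_\infty$-algebras over $\Sph[\ZZ^n]$,
$$\rho:K(S)\otimes\bA\to K(\cX_0).$$

\begin{proposition}\label{equiv}
The map $\rho$ is an equivalence, both on each chart and globally.
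\end{proposition}

\begin{proof}
By descent we may take $S={\rm Spec}\,R$ and work on one chart. Lemma
\ref{graded}, with $\lambda(a)=\sum_{i\in\sigma}a_i$, replaces
$R_\sigma$ by $R[z_i^{\pm1},\,i\notin\sigma]$. A graded module over this
ring is a family of $R$-modules indexed by $\ZZ^\sigma$.
\end{proof}

For $m\in M$, adjoining a variable $y$ of degree $-m$ defines the total
space $V_m^H$ of a line bundle on $\cX_H$. Let $N_m^H$ be the fiber of
the restriction $K(V^H_m)\to K(\cX_H)$ to the zero section.

\begin{proposition}\label{nil}
For primitive $m$ there is an equivalence of $\Sph[\ZZ^n]$-modules
$N^0_m\simeq NK(S)\otimes\bA_m$.
\end{proposition}

\begin{proof}
Let $N_m(\sigma)$ be the corresponding spectrum for the chart of
$\sigma$. For $S={\rm Spec}\,R$, it is the cofiber of
$K^{gr}(R_\sigma)\to K^{gr}(R_\sigma[y])$. We make three observations.
It suffices to check the first two for affine $S$.

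(a) \emph{If $m_i<0$ for some $i\in\sigma$, then $N_m(\sigma)=0$.}
Indeed, Lemma \ref{graded} with $\lambda(a)=a_i$ applies to both rings
and gives the same $C^0$.

(b) \emph{If $m_i>0$ for some $i\in\sigma$, then
$N_m(\sigma)\to N_m(\sigma\setminus\{i\})$ is an equivalence.}
By localization, we must show that adjoining $y$ does not change the
$K$-theory with supports in $z_i=0$. Let $C$ be $R_\sigma$ or
$R_\sigma[y]$, and put $\bar C=C/z_i$. The category with supports is
generated by the modules $\bar C\langle a\rangle$. The only nonzero Ext
groups from $\bar C\langle a\rangle$ to $\bar C\langle b\rangle$ are
$$\Hom=\bar C_{a-b},\qquad {\rm Ext}^1=\bar C_{a+e_i-b}.$$
The $i$-th degree of a monomial of $\bar C$ is nonpositive, and it is
negative if the monomial involves $y$. So both groups vanish for
$a_i>b_i$, and do not involve $y$ for $a_i=b_i$. Grouping the generators
by $a_i$ gives semiorthogonal decompositions with the same pieces for
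both rings.

(c) \emph{For $\sigma=\sigma_m$ we have
$N_m(\sigma)\simeq NK(S)\otimes\Sph[\ZZ^\sigma]$, naturally in
$\sigma$.} Over all these charts the function $yz^m$ trivializes
$V^0_m$. Apply Proposition \ref{equiv} to $S\times{\mathbb A}^1$ and to
$S$.

Consider the subfan of cones on which $m\geq0$. On it, the restrictions
$N_m(\sigma)\to N_m(\sigma_m)$ identify the functor $N_m(-)$ with
$NK(S)\otimes\bA_m(-)$, by (b) and (c). Off this subfan both functors
vanish, by (a). All the maps are $\Sph[\ZZ^n]$-linear, and we take the
limit.
\end{proof}

The group $M/H$ acts on $K(\cX_H)$ by tensoring with line bundles. The
$E_\infty$-rings
$$E(H)=K(\cX_H)\otimes_{\Sph[M/H]}\Sph=K(\cX_H)_{h(M/H)}$$
are functorial in $H\subseteq M$ under pullback. We have
$E(0)=K(S)\otimes\bB$ and $E(M)=K(\PS)$. If $H'=H\oplus\ZZ m$ with
$m\neq0$, then $\cX_{H'}$ is the complement of the zero section in both
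$V^H_m$ and $V^H_{-m}$.

\begin{lemma}\label{FJ}
The following natural maps are equivalences:
\begin{gather}
K(\cX_H)_{h\ZZ m}\oplus N^H_m\oplus N^H_{-m}\to
K(\cX_{H\oplus\ZZ m}),\label{bhs}\\
\bigoplus_{C}\cofib(E(0)\to E(C))\to\cofib(E(0)\to E(M)).\label{fj}
\end{gather}
Here $C$ runs over the maximal infinite cyclic subgroups of $M$.
\end{lemma}

\begin{proof}
By descent we may take $S={\rm Spec}\,R$ and work on one chart. Let
$\mathcal A$ be the additive category of finitely generated free
$\ZZ^n$-graded $R_\sigma$-modules, with $M$ acting by shifts. The
crossed product $\mathcal A[H]$ is the category of finitely generated
free $\ZZ^n/H$-graded modules. So its $K$-theory is that of the chart of
$\cX_H$.

By \cite[Theorem 0.1]{LS}, the $K$-theory of a twisted Laurent extension
of an additive category is the sum of the mapping torus and the reduced
$K$-theories of the two twisted polynomial extensions. For
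$\mathcal A[H]$ and the shift by $m$, this is \eqref{bhs}.

The Farrell-Jones conjecture with coefficients in additive categories
holds for $M$ \cite{BFL}. It says that $K(\mathcal A[M])$ is the value,
on the classifying space for the family of cyclic subgroups, of the
homology theory $M/H\mapsto K(\mathcal A[H])$. Let $X_H$ be a
contractible free $M/H$-complex. The theory takes the value $E(H)$ on
it. Every nonzero cyclic subgroup lies in a unique $C$, so the
classifying space is the homotopy pushout of
$X_0\leftarrow\coprod_CX_0\to\coprod_CX_C$. This gives \eqref{fj}.
\end{proof}

\begin{theorem}\label{main}
For every quasi-compact quasi-separated scheme $S$,
$$K(\PS)\simeq (K(S)\otimes\bB)\ \oplus
\bigoplus_{m\in M\ {\rm primitive}}NK(S)\otimes\bB_m,$$
and the inclusion of the first summand is a map of $E_\infty$-rings.
\end{theorem}

\begin{proof}
Suppose that $M=H\oplus\ZZ m\oplus M'$. The map \eqref{bhs} is
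$K(\cX_H)$-linear, so we can take its homotopy orbits under $M'$:
$$E(H\oplus\ZZ m)\simeq E(H)\oplus(N^H_m\oplus N^H_{-m})_{hM'}.$$
Adjoining the elements of a basis of $M$ one at a time, we see that
$E(0)\to E(M)$ has a retraction. For $H=0$, the same formula and
Proposition \ref{nil} give
$$\cofib(E(0)\to E(\ZZ m))\simeq NK(S)\otimes(\bB_m\oplus\bB_{-m}).$$
Now \eqref{fj} identifies the complement of $E(0)$ in $E(M)$.
\end{proof}

For $S={\rm Spec}\,\CC$, taking $\pi_0$ recovers the theorem of
\cite{BH}.

\begin{corollary}
If $NK(S)=0$, then $K_*(\PS)\otimes\QQ\cong K_*(S)\otimes B_*\otimes\QQ$
as graded rings. If $\Sigma$ is complete, then
$K_*(\PS)\cong K_*(S)\otimes B$ as graded rings, for every $S$.
\end{corollary}

\begin{proof}
The first claim is the K\"unneth formula. For complete $\Sigma$, the
proof of \cite[Theorem 2.2]{Hua} shows that $B$ is free and that $B_j=0$
for $j>0$. So $\bB$ is a wedge of copies of $\Sph$. The spectra $\bB_m$
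vanish by Proposition \ref{sum}.
\end{proof}

\begin{remark}
Let $\Sigma$ consist of the first and third quadrants in $\ZZ^2$. The
sequence $0\to A\to\ZZ[M]^2\to\ZZ\to0$ gives
$\bB\simeq\Sph^{\oplus3}\oplus\Sph[1]$. For $m$ in the open second or
fourth quadrant, $\bB_m\simeq\Sph[-1]\oplus\Sph$. Thus even $K_0(\PS)$
contains infinitely many copies of $NK_1(S)$.
\end{remark}

\section{Degeneration of the spectral sequence}\label{sec5}
We now assume $NK(S)=0$ and turn from spectra to groups. This section
proves the first part of the following theorem.

\begin{theorem}\label{sharp}
Let $p$ be a prime.
\begin{enumerate}
\item Suppose that $d<\delta(p)$, and that $d\leq7$ if $p=3$. Then
$\bB_{(p)}$ is a wedge of Moore spectra. Consequently, after localizing
at $p$, the sequence \eqref{ss} degenerates at $E^2$ and
\eqref{formula} holds.
\item For every $d\geq\delta(p)$ there is a smooth quasi-projective
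toric variety of dimension $d$ for which, at $p$, the sequence
\eqref{ss} does not degenerate over $\QQ$ and \eqref{formula} fails over
a finite field. If $d\geq2p+4$, it can be chosen so that \eqref{ss}
degenerates over no field of characteristic different from $p$.
\end{enumerate}
\end{theorem}

In the rest of the section spectra are localized at $p$, and
(co)homology has coefficients in $\FF_p$ unless stated otherwise. We use
the same symbol for an abelian group and its Eilenberg-MacLane spectrum.
The Steenrod operation $P^1:\FF_p\to\FF_p[2p-2]$, which means $Sq^2$ if
$p=2$, acts on homology and on cohomology. The two actions are dual up
to sign.

\begin{lemma}\label{moore}
Put $e=2$ if $p=2$, and $e=4p-5$ otherwise. Let $W$ be a finite spectrum
with cells in dimensions $0,\ldots,e$. If $P^1=0$ on $H_*(W)$, then $W$
is a wedge of Moore spectra.
\end{lemma}

\begin{proof}
Let $W'$ be the wedge of Moore spectra with the same integral homology.
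It also has cells in dimensions $0,\ldots,e$. Let $F$ be the function
spectrum from $W'$ to $W$. A $\ZZ$-linear equivalence
$\ZZ\otimes W'\simeq\ZZ\otimes W$ is a class $f\in H_0(F;\ZZ)$. Modulo
$p$ it commutes with the Bockstein and with $P^1$, so $P^1f=0$ by the
Cartan formula. The truncation $\tau_{<e}\Sph$ is the fiber of
$P^1:\ZZ_{(p)}\to\FF_p[2p-2]$. Hence $f$ lifts to
$\pi_0(\tau_{<e}\Sph\otimes F)$. As $\tau_{\geq e}\Sph\otimes F$ is
connective, it lifts further to a map $W'\to W$. This map is a homology
isomorphism.
\end{proof}

We need a version of the instability of $P^1$ for diagrams of spaces.
Write $C^*(Y)$ for the spectrum of $\FF_p$-cochains on $Y$, and
$\tilde C^*(Y)$ for the cofiber of $C^*(pt)\to C^*(Y)$.

\begin{lemma}\label{unstable}
Let $p$ be odd, let $J$ be a finite poset, and let $Y$ be a
$J^{op}$-diagram of homotopy finite spaces. Let $\Phi$ be an exact
functor from $J$-diagrams of spectra to spectra. Suppose that each
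$\Phi(E)$ has a finite filtration with quotients of the form $E(x)[-i]$,
where $x\in J$ and $0\leq i\leq w$. If $k\leq1$ and
$w+\max(k,0)\leq p-1$, then $\Phi(P^1)$ vanishes on
$\pi_{-k}\Phi(C^*(Y))$ and on $\pi_{-k}\Phi(\tilde C^*(Y))$.
\end{lemma}

\begin{proof}
Both groups are zero for $k\leq-2$, so let $k\geq-1$. Put $j=\max(k,0)$
and $R=C^*(Y)$. By \cite[Theorem IV.1.15]{NS}, the operation $P^1$ is,
up to a unit, a component of
$$R\to(R^{\otimes p})^{tC_p}\to R^{tC_p}\simeq
R\otimes_{\FF_p}\FF_p^{tC_p}\simeq\prod_{i\in\ZZ}R[i].$$
Here the first map is the Tate diagonal, which is natural in the
spectrum $R$, and the second is multiplication. The spectrum
$(\tau_{\geq-j}R)^{\otimes p}$ is $(-pj)$-connective, so its
multiplication map to $R$ lifts canonically and equivariantly to
$\tau_{\geq-pj}R$. Therefore $P^1$ is covered by a map
$$\tau_{\geq-j}R\to(\tau_{\geq-pj}R)[2p-2]$$
that is natural in $Y$. Taking cofibers along $Y\to pt$ gives the same
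statement for $R=\tilde C^*(Y)$.

In either case, the hypothesis on $\Phi$ shows that every class in
$\pi_{-k}\Phi(R)$ lifts to $\Phi(\tau_{\geq-j}R)$. Its image under $P^1$
then comes from $\pi_{-k-2p+2}\Phi(\tau_{\geq-pj}R)$. This group
vanishes, because $k+2p-2>pj+w$.
\end{proof}

Part of the next proof is modeled on the classical argument, going back
to Thom, that Alexander duality restricts Steenrod operations on a
subcomplex of a sphere.

\begin{proposition}\label{variety}
Let $p$ be odd and $d\leq\min(2p+3,3p-2)$. If $\PP_{\bf\Sigma}$ is a
smooth toric variety, then $P^1=0$ on $H_*(\bB)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $L$.}
Let $J_*$ be the image of the ring map
$$H_*(\bB)=H_*(M;A/p)\to H_*(T)=\Lambda^*(M/p).$$
It is closed under cap products with $H^*(M)$, that is, under
contractions. All contractions of an element of $J_j$ with $j-1$ linear
forms lie in $J_1$, so this element lies in $\Lambda^jJ_1$. By
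Proposition \ref{dual}, every class in $H_*(\bB)$ is therefore the sum
of a polynomial in classes of degree one and a class that comes from
$H^*(L)$. The derivation $P^1$ kills the polynomial, since $\bB$ is
connective. Since $\dim L\leq 3p-3$, it remains to show that $P^1=0$ on
$H^s(L)$ for $s\leq p-1$.

\emph{Step 2: separating the degrees along the fibers of $L\to\Delta$.}
We view a covariant functor $G$ from $\Sigma$ to spectra as a
constructible sheaf on $\Delta$, or on $|\Sigma|$, with stalk
$G(\sigma)$ on the open cell of $\sigma$. Let $\Gamma(G)$ be its
sections over $\Delta$. For $F(\sigma)=\Sph^{T_\sigma}$ we have
$\Gamma(F)=\Sph^L$. As $\PP_{\bf\Sigma}$ is a smooth variety, $T_\sigma$
is connected and $H^*(T_\sigma)=\Lambda^*\cN(\sigma)$, where
$$\cN(\sigma)=\Big(N\Big/\sum_{i\in\sigma}\ZZ v_i\Big)\otimes\FF_p.$$
Let $\Sph_{\geq\tau}$ be the functor equal to $\Sph$ on the cones
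$\sigma\supseteq\tau$ and to zero elsewhere. It satisfies
$\Hom(\Sph_{\geq\tau},G)=G(\tau)$.

An element $v\in N$ is a map $T\to\RR/\ZZ$, so it defines a class in
$\pi_{-1}F(\emptyset)$. This class is additive in $v$. Indeed, it
suffices to check this on a two-dimensional torus, whose first stable
cohomotopy group injects into its integral cohomology away from $2$. The
class of $v_i$ vanishes on $T_{\{i\}}$. Hence there is a map
$G_1[-1]\to F$, where
$$G_1=\cofib\Big(\bigoplus_{\{i\}\in\Sigma}\Sph_{\geq\{i\}}
\xrightarrow{(v_i)}\Sph_{\geq\emptyset}^{\oplus d}\Big)$$
in a basis of $N$. The functors $G_w=G_1^{\otimes w}$, $w\geq0$, have
the following properties.
\begin{itemize}
\item $G_w$ is built from finitely many cells $\Sph_{\geq\tau}[i]$ with
$|\tau|\leq i\leq w$.
\item Each $G_w(\sigma)$ is a finite wedge of copies of $\Sph$, with
homology $\cN(\sigma)^{\otimes w}$.
\item Multiplication in $F$ gives a map $G_w[-w]\to F$, which induces
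$\cN^{\otimes w}\to\Lambda^w\cN$ on homology.
\end{itemize}
For $w<p$ the last map is split by antisymmetrization. So for
$s\leq p-1$ the map
$\bigoplus_{w\leq s}\FF_p\otimes G_w[-w]\to\tau_{\geq-s}(\FF_p\otimes F)$
has a section. It follows that $H^s(L)$ is spanned by the images of the
groups $H_{-b}(\Gamma(G_w))$ with $b\geq0$ and $b+w=s$. We show that
$P^1$ vanishes on these groups.

\emph{Step 3: the case $b\leq1$.}
Let $t_i$ be the barycentric coordinates on $\Delta$. Define
$$\phi:\Delta\to\RR^n,\qquad
\phi(t)_i=\max\Big(t_i-\frac1{w+1},\,0\Big).$$
At most $w$ coordinates of $\phi(t)$ are nonzero, so $Q=\phi(\Delta)$ is
a polyhedron of dimension at most $w$. Let $G_Q$ be the sheaf on $Q$
whose stalk at $q$ is $G_w(\{i:q_i\neq0\})$. There is a natural map
$\phi^*G_Q\to G_w$.

This map is an equivalence on global sections. It suffices to check this
with $G_w$ replaced by $\Sph_{\geq\tau}$, $|\tau|\leq w$. We then get
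the map on compactly supported cochains induced by the open inclusion
$$\{t:t_i>\tfrac1{w+1}\text{ for }i\in\tau\}\subseteq
\{t:t_i>0\text{ for }i\in\tau\}.$$
The smaller set meets each open simplex of the larger one in a nonempty
open convex subset. Filtering by simplices proves the claim.

Triangulate so that $\phi$ is simplicial and $G_Q$ is constructible. For
a simplex $x$ of $Q$, let $Y_x$ be the preimage of its open star. The
projection formula gives
$$\FF_p\otimes\Gamma(G_w)\simeq\Phi(C^*(Y)),\qquad
\Phi(E)=\Gamma(Q,G_Q\otimes E),$$
compatibly with $P^1$. The skeleta of $Q$ filter $\Phi(E)$ as required
in Lemma \ref{unstable}. Since $w+b\leq p-1$, the lemma applies with
$k=b$.

\emph{Step 4: the case $b\geq2$.}
The compactly supported sections over $|\Sigma|$ are
$\Gamma_c(G)=\fib(G(\emptyset)\to\Gamma(G))$. Put
$W=\Gamma_c(G_w)[d-1]$. The homology of $G_w(\emptyset)$ lies in degree
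zero, so $H_{-i}(\Gamma(G_w))\cong H_{d-2-i}(W)$ for $i\geq1$. The
operation in question thus lands in $H_k(W)$, where
$$k=d-2p-b\leq1.$$
By duality, it suffices to show that $P^1=0$ on $H^k(W)$.

Embed $\Sigma$ in a complete fan \cite{Sum}, and let
$O_\tau\subseteq N_\RR$ be the open star of $\tau$ in that fan. It is
contractible. Put $Y_\tau=O_\tau\setminus|\Sigma|$. The spectrum
$\Gamma_c(\Sph_{\geq\tau})$ consists of the compactly supported cochains
on $O_\tau\cap|\Sigma|$. So Atiyah duality in $N_\RR$ gives
$$\Gamma_c(\Sph_{\geq\tau})[d-1]\simeq\fib(\Sph[Y_\tau]\to\Sph),$$
naturally in $\tau$. The functor $\Gamma_c$ preserves colimits, and is
therefore determined by its restriction to the $\Sph_{\geq\tau}$. Hence
the $\FF_p$-cochains on $W$ are $\Phi(\tilde C^*(Y))$, with
$\Phi=\Hom(G_w,-)$. The cells of $G_w$ filter $\Phi(E)$ as required in
Lemma \ref{unstable}. Since $w\leq p-3$, the lemma applies.
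\end{proof}

\begin{proposition}\label{stack}
Proposition \ref{variety} holds for every reduced stacky fan.
\end{proposition}

\begin{proof}
Choose a unimodular subdivision $\Sigma'$ of $\Sigma$, with primitive
generators $u_j$. Choose $r>0$ so that each $ru_j$ is an integer
combination of the $v_i$ in the smallest cone of $\Sigma$ that contains
it. Put ${\bf\Sigma}'=(\Sigma',\{ru_j\})$. We work over $\FF_\ell$,
where $\ell$ is a large prime that generates $(\ZZ/p^2)^*$.

There is a proper birational morphism
$\mu:\PP_{{\bf\Sigma}'}\to\PP_{\bf\Sigma}$, as in \cite[Section 7]{BH}.
Over a smooth toric \'etale chart of the target, it is a coarse moduli
map followed by a proper birational map of toric varieties. So
$R\mu_*{\mathcal O}={\mathcal O}$, and $K(\PP_{\bf\Sigma})$ is a retract
of $K(\PP_{{\bf\Sigma}'})$. The stack $\PP_{{\bf\Sigma}'}$ is obtained
from a smooth toric variety by taking $r$-th roots of its toric
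divisors. By \cite[Section 4]{BLS}, its perfect complexes have a
semiorthogonal decomposition into those of intersections of these
divisors. These are smooth toric varieties of dimension at most $d$.
By Theorem \ref{main}, $K(\FF_\ell)\otimes\bB$ is thus a retract of
$K(\FF_\ell)\otimes W$, where $W$ is a sum of spectra covered by
Proposition \ref{variety}.

For our choice of $\ell$, the unit $\Sph\to K(\FF_\ell)$ is $p$-locally
an isomorphism on $\pi_i$ for $i<2p^2-2p-2$. In this range both sides
are given by the image of $J$ \cite{Q1,Q2}. Since
$d\leq3p-2<2p^2-2p-3$, smashing with $K(\FF_\ell)$ does not change the
homology of a connective spectrum in degrees at most $d$. So $H_*(\bB)$
is a retract of $H_*(W)$, compatibly with $P^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
By Proposition \ref{dual}, $\bB[-d]$ is dual to the mapping cone of
$L_+\to T_+$, which is a pointed complex of dimension at most $d$. Thus
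$\bB$ has cells in dimensions $0,\ldots,d$. For odd $p$ our hypothesis
says that $d\leq\min(2p+3,3p-2)$, and $3p-2\leq4p-5$. So Proposition
\ref{stack} and Lemma \ref{moore} apply.

For $p=2$ we have $d\leq3$. Up to a summand $\Sph$, the suspension
spectrum of the mapping cone has cells in dimensions $1,2,3$. The
operation $Sq^2$ vanishes on $H^1$ of a space, so Lemma \ref{moore}
applies after a shift. The dual of a wedge of Moore spectra is again
such a wedge.

In both cases the homology of $\bB$ is $B_*$, which gives
\eqref{formula}. The spectral sequence of a Moore spectrum has two
adjacent columns, so \eqref{ss} degenerates.
\end{proof}

\section{Varieties with nonzero differentials}\label{sec6}
This section proves the second part of Theorem \ref{sharp}. The main
point is to place a nonzero $p$-th power inside a sphere of dimension
$2p+3$.

\begin{lemma}\label{sphere}
For every prime $p$ there are an open set $U\subset S^{2p+3}$ and
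classes $\xi\in H^2(U;\ZZ)$, $c\in H_{2p}(U;\ZZ)$ such that
$\langle\xi^p,c\rangle$ is prime to $p$.
\end{lemma}

\begin{proof}
The join $X=\CC\PP^p*\CC\PP^p$ contains $X_1=\CC\PP^p*\CC\PP^1$ and
$X_2=\CC\PP^1*\CC\PP^p$. These are two copies of the triple suspension
of $\CC\PP^p$, and they meet in $S^5$. Localized at $p$, the suspension
of $\CC\PP^p$ has a wedge summand $S^3\cup e^{2p+1}$ \cite{MNT}. Hence
some $g_1\in\pi_{2p+3}(X_1,S^5)$ has degree prime to $p$ on the top
cell. Exchanging the factors, and reflecting $\CC\PP^1$ if necessary,
gives a homeomorphism $X_1\to X_2$ of degree one on $S^5$. It sends
$g_1$ to a class $g_2$ with the same boundary. So $g_1-g_2$ lifts to a
map $f:S^{2p+3}\to X$.

Cover $X$ by the complements of the two ends of the join, and let $U,U'$
be their preimages under $f$. Let $\xi\in H^2(U;\ZZ)$ and
$\xi'\in H^2(U';\ZZ)$ be the pullbacks of the hyperplane classes. The
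Mayer-Vietoris coboundary of $\xi^p\xi'$ is the pullback of the class
dual to the top cell of $X_1$. So it is prime to $p$. Take $c$ to be the
image in $U$ of $\xi'\cap\partial[S^{2p+3}]\in H_{2p}(U\cap U';\ZZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
The construction $\bB$ takes products of fans to smash products, and
takes ${\mathbb A}^1$ to $\Sph$. So it suffices to treat $d=2p+4$, and
$d=4$ for $p=2$.

Let $d=2p+4$. Regard $U$ as a subset of the unit sphere of $N_\RR$, and
fix a cycle that represents $c$. Take a unimodular projective fan, and
let $\Sigma$ consist of those of its cones whose trace on the sphere
lies in $U$. If the fan is fine enough, then $\Delta$ contains the
cycle, so we may regard $\xi$ and $c$ as classes on $\Delta$. The map
$\Delta\to pt$ is a retract of $L\to T$, via $0\in T$. By Proposition
\ref{dual}, a shift of the Atiyah-Hirzebruch spectral sequence for the
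reduced $K(k)$-cohomology of $\Delta$ is a summand of \eqref{ss}, for
any field $k$.

In $p$-local stable cohomotopy, the first differential sends $\xi$ to a
unit multiple of $P^1\xi\otimes\alpha_1=\xi^p\otimes\alpha_1$, where
$\alpha_1$ generates $\pi_{2p-3}\Sph_{(p)}=\ZZ/p$. If \eqref{ss}
degenerated at $p$, this class would vanish in
$H^{2p}(\Delta;K_{2p-3}(k)_{(p)})$. Evaluating on $c$, we would get
$\alpha_1=0$ in $K_{2p-3}(k)$.

This is impossible if ${\rm char}\,k\neq p$. To see it, we may take $k$
algebraically closed. By \cite{Q1,Su}, the $p$-completion of $K(k)$ is
that of connective topological $K$-theory, and $K_{2p-2}(k)$ is
divisible. The class $\alpha_1$ is the Bockstein of a class in
$\pi_{2p-2}(\Sph/p)$ that is detected by topological $K$-theory. The
Bockstein is injective on $K_{2p-2}(k;\ZZ/p)$, so $\alpha_1\neq0$.

If $k$ is finite, then $E^2_{s,t}$ is finite for $t>0$. So the order of
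the torsion subgroup of $K_i$ is the product of the corresponding orders
for the groups $E^\infty_{s,i-s}$. Formula \eqref{formula} would give
the same product for $E^2$. A nonzero differential makes the two
products differ for some $i$, so \eqref{formula} fails.

Now let $p=2$ and $d=4$. Let $X$ be the surface whose fan has the rays
through $(1,0)$ and $(1,2)$ and no larger cones. Its ring $B$ is
$$\ZZ[x]/(x^2-1,(1-x)^2)\cong\ZZ\oplus\ZZ/2,$$
and the only other nonzero $B_j$ is $B_1=\ZZ$. So its spectrum is
$\Sph\oplus\Sph/2\oplus\Sph[1]$. The spectrum of $X\times X$ is then the
sum of $W=\Sph/2\otimes\Sph/2$ and of Moore spectra. By the Cartan
formula, $Sq^2\neq0$ on $H^0(W;\FF_2)$. Hence
$d^2:H_2(W;\pi_1\Sph)\to H_0(W;\pi_2\Sph)$ is nonzero. It stays nonzero
over $\QQ$, because the generator of $\pi_2\Sph$ maps to $\{-1,-1\}$,
which is nonzero in $K_2(\QQ)/2$. Finally, $\Sph\to K(\FF_3)$ is an
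isomorphism on $\pi_0$ and $\pi_1$. So
$\pi_1(K(\FF_3)\otimes W)=\pi_1W=[\Sph/2,\Sph/2]=\ZZ/4$, whereas $W$
contributes $(\ZZ/2)^2$ to the right side of \eqref{formula}.
\end{proof}

\begin{remark}
At $p=3$ the first failure occurs in dimension $8$, $9$ or $10$. We do
not know which. For $d=8,9$, the proof of Proposition \ref{variety}
would need classes with $b+w\geq p$. For these, antisymmetrization and
Lemma \ref{unstable} do not always apply.
\end{remark}

\section{$K$-theory of nonreduced and Artin toric stacks}\label{sec7}
It remains to allow generic stabilizers and stabilizers of positive
dimension. Let $\Sigma$ be any nonempty family of subsets of
$\{1,\ldots,n\}$ that is closed under taking subsets. Let $\ZZ^n\to P$
be any homomorphism to a finitely generated abelian group, and let $G$
be the diagonalizable group with character group $P$. The quotients
$[Z/G]$ include the nonreduced stacks of \cite{BCS} and the smooth toric
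Artin stacks of \cite{GS}. Put $M=\ker(\ZZ^n\to P)$ and $P'=\ZZ^n/M$,
and define $\bB$ and $\bB_m$ as before. They need no longer be finite.

\begin{theorem}
There is an equivalence of $E_\infty$-rings
$$K([Z/G]\times S)\simeq K(\cX_M)\otimes_{\Sph[P']}\Sph[P],$$
and $K(\cX_M)$ is given by the formula of Theorem \ref{main}. For the
nonreduced DM stacks of \cite{BCS}, Theorem \ref{sharp}(1) holds with
$\bB$ replaced by $\bB\otimes_{\Sph[P']}\Sph[P]$ and $B_j$ by
$\Tor_j^{\ZZ[\ZZ^n]}(A,\ZZ[P])$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} used only the family $\Sigma$ and the
subgroup $M\subseteq\ZZ^n$, so it applies to $\cX_M$. Pullback and the
line bundles indexed by $P$ define a ring map from the right side of the
formula to the left. A $P$-graded $R_\sigma$-module splits according to
the cosets of $P'$. So this map is an equivalence on each chart, and
hence globally. For a stack of \cite{BCS}, the stack $\cX_M$ is the
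reduced stack of the same fan, and $\bB\otimes_{\Sph[P']}\Sph[P]$ is a
sum of $|P/P'|$ copies of $\bB$.
\end{proof}

\end{document}
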